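\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cla}[thm]{Claim}
\newtheorem{gypo}{Conjecture}
\newtheorem*{prb}{Problem}

\title{Bounded unions on a ground set of size $(1+\eps)q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A family $\ff\subset\binom{[n]}k$ is $U(s,q)$ if any $s$ of its members cover at most $q$ points. Frankl and Kupavskii conjectured the maximum size of such a family for all $n>q$, and determined it for $n$ so large that the first of their candidate families is extremal. For every $\eps>0$ we prove their conjecture for $n\ge(1+\eps)q$, provided that either $k-q/s$ or $\min\{s,k\}$ is large in terms of $\eps$ alone. We also prove Frankl's conjecture on $s$-wise $t$-intersecting families of uniformity at most $(1-\frac{1+\eps}s)n$ when $t/s$ is large in terms of $\eps$.
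\end{abstract}
\maketitle

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and let $\binom{[n]}k$ be the family of its $k$-subsets. Following Frankl and Kupavskii \cite{FK}, we say that $\ff\subset\binom{[n]}k$ is $U(s,q)$ if $|F_1\cup\dots\cup F_s|\le q$ for all $F_1,\ldots,F_s\in\ff$. The largest size of such a family is denoted by $m(n,k,s,q)$. We always assume $s\ge2$ and $k\le q<\min\{n,sk\}$.

Two classical questions are special cases. For $s=2$ the answer is the Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK}. For $q=sk-1$ we forbid $s$ pairwise disjoint sets, which is the subject of the Erd\H os Matching Conjecture (EMC) \cite{E}.

There is a unique way to write $q=(k-r)s+p$ with $1\le r\le k$ and $r\le p\le s+r-2$. We put
$$d=sk-q,\qquad t=n-q,\qquad \ell_i=si-d,\qquad \aaa_i=\Big\{F\in\binom{[n]}k:|F\cap[\ell_i]|\ge i\Big\}\quad(r\le i\le k).$$
Thus $r=\lceil d/(s-1)\rceil$, $\ell_r=p$ and $\ell_k=q$. Every $\aaa_i$ is $U(s,q)$. Let $M=\max_i|\aaa_i|$.

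\begin{gypo}[\cite{FK}]\label{conj} We have $m(n,k,s,q)=M$.\end{gypo}

The main result of \cite{FK} reads as follows in this notation.

\begin{thm}[\cite{FK}]\label{thmfk}
Put $f(s,p,r)=s\sum_{j<r}(s-1)^{r-j}\binom pj\big/\binom pr$. If $n\ge p+1+(s-1+f(s,p,r))(k-r)$, then $m(n,k,s,q)=|\aaa_r|$.
\end{thm}

The hypothesis is essentially $n\ge q+f(s,p,r)(k-r)$. One always has $f(s,p,r)\ge sr$, and $f(s,r,r)=s^{r+1}-s$. For $d=1$ this is Frankl's bound \cite{F13} for the EMC.

Several other cases have been settled recently. The EMC is now known for large $s$; see \cite{CLZ,CSW,EMCs,EMCn}. Guo, Lu and Zhang \cite{GLZ} completed the case $k=3$ of Conjecture~\ref{conj}. On taking complements, the problem becomes Frankl's problem on uniform $s$-wise $t$-intersecting families. In that language Kupavskii and Shubin \cite{KS} proved the conjecture for $q\le2k+s-3$; see also \cite{EF}.

\subsection{Simple properties of shifted families}
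A family $\ff$ is \emph{shifted} if it contains every $k$-set $G$ for which some $F\in\ff$ satisfies $|G\cap[m]|\ge|F\cap[m]|$ for all $m$. Shifting preserves size and the property $U(s,q)$ (see \cite{F87,FK}). From now on, therefore, $\ff$ is shifted and $U(s,q)$.

As in Frankl's random walk method \cite{F87}, we attach to a $k$-set $F$ the walk
$$h_F(m)=s|F\cap[m]|-m-d\qquad(0\le m\le n).$$
It goes from $-d$ to $-t$ by steps $-1$ and $s-1$, and $h_F(m)\le\min\{(s-1)m-d,\ q-m\}$. For an \emph{index} $j\in[r,k]$ put
$$y_F(j)=h_F(\ell_j)/s=|F\cap[\ell_j]|-j,\qquad \bb_j=\{F:y_F(j)=0\},\qquad B_j=|\bb_j|\le M.$$
The first lemma is essentially in \cite{F87}.

\begin{lem}\label{hit}
For any $F_1,\ldots,F_s\in\ff$ there is $m$ with $\sum_a h_{F_a}(m)\ge0$. Consequently, $\ff\subset\bigcup_j\bb_j$.
\end{lem}
\begin{proof}
Otherwise $\sum_a|F_a\cap[m]|\le m+d-1$ for all $m$. List the elements of the $F_a$ with multiplicity as $x_1\le\dots\le x_{sk}$. Then $x_v\ge v-d+1$. Discard the first $d-1$ elements and replace each other $x_v$ by $v-d+1$. This turns the $F_a$ into sets $G_a$ that partition $[q+1]$. Extend $G_a$ to a $k$-set $F_a'$ by adding the smallest points not in it. Then $|F'_a\cap[m]|=\min\{m,k-|G_a\setminus[m]|\}\ge|F_a\cap[m]|$. So $F_a'\in\ff$, contradicting $U(s,q)$.

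Taking $F_1=\dots=F_s=F$, we see that $h_F$ takes a non-negative value. It descends by unit steps and ends below zero, so it vanishes at some $m$. Then $m=\ell_j$ with $j=|F\cap[m]|$, and $j\le m$ gives $j\ge r$.
\end{proof}

Given indices $i\ne j$, a \emph{class} is a non-empty family $\{F:y_F(i)=b,\ y_F(j)=b'\}$. We call $(b,b')$ its \emph{type}.

\begin{lem}\label{two}
If classes $\mathcal C_1,\ldots,\mathcal C_s$ have types $(b_a,b_a')$ with $\sum b_a<0$ and $\sum b'_a<0$, then $\sum_a|\mathcal C_a\setminus\ff|/|\mathcal C_a|\ge1$.
\end{lem}
\begin{proof}
The points $\ell_i,\ell_j$ cut $[n]$ into three intervals. Choose $F_a\in\mathcal C_a$ whose traces on each interval either are pairwise disjoint or cover it, and permute each interval at random. Then $F_a$ is uniform in $\mathcal C_a$. The function $\sum h_{F_a}$ is monotone on each interval and negative at $0,\ell_i,\ell_j,n$. By Lemma~\ref{hit}, some $F_a$ is always outside $\ff$.
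\end{proof}

\subsection{Results}
Our main theorem replaces $f(s,p,r)$ by $\eps s$.

\begin{thm}\label{main}
For every $\eps>0$ there is $D$ such that $m(n,k,s,q)=M$ whenever
$$n\ge q+\eps s(k-r)$$
and either $r\ge D$ or $\min\{s,k\}\ge D$.
\end{thm}

For large $r$ it is a consequence of the next theorem, in which $d$ and $t$ play the same role.

\begin{thm}\label{sym}
{\rm(a)} There is an absolute constant $C_0$ such that $m(n,k,s,q)=M$ whenever $\max\{d,t\}\ge C_0s(k-r)$.

{\rm(b)} For every $\eps>0$ there is $D$ such that $m(n,k,s,q)=M$ whenever $\max\{d,t\}\ge\eps s(k-r)$ and $\min\{d,t\}\ge Ds$.
\end{thm}

{\bf Remarks.} Since $s(k-r)<q$, the condition $n\ge(1+\eps)q$ suffices in Theorem~\ref{main}. Treating bounded $k$ by Theorem~\ref{sym}(a), we get the following. For all but finitely many pairs $(s,d)$, depending on $\eps$, Conjecture~\ref{conj} holds for all $k$ and all $n\ge(1+\eps)q+O_\eps(s)$.

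By complementation, Theorem~\ref{sym}(b) determines the largest $s$-wise $t$-intersecting families in $\binom{[n]}{k'}$ for $k'\le(1-\frac{1+\eps}s)n$ and $t/s$ large in terms of $\eps$. The range in \cite{KS} is $k'\le(n+t+s-3)/2$.\smallskip

{\bf Sharpness.} The problem is trivial for $n\le q$, so our bound on $n$ is within a factor $1+\eps$ of the whole range. It also contains the true threshold for Theorem~\ref{thmfk} when $r\ge2$. Indeed, let $k>r\ge2$ and $|\aaa_r|\ge|\aaa_{r+1}|$. Comparing the two set differences gives
$$\binom pr\binom{n-p-s}{k-r}\ge\left[\binom p{r-1}\binom s2+\binom p{r-2}\binom s3\right]\binom{n-p-s}{k-r-1},$$
which implies $n\ge q+s(k-r)/3$. So if $r\ge2$, and $r$ or $\min\{s,k\}$ exceeds an absolute constant, then $\aaa_r$ is extremal exactly when it is the largest of the $\aaa_i$.\smallskip

{\bf Structure of the paper.} Section~\ref{seclocal} shows that an extremal family that is close to some $\aaa_i$ is equal to it. We establish closeness by a martingale argument in Section~\ref{secsym}, and by a theorem of Vlassis and Thomas in Section~\ref{secmain}.

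\section{Families close to a candidate}\label{seclocal}

The case $s=2$ is \cite{AK}, and the case $k=r$ follows from Lemma~\ref{hit}. From now on we assume $s\ge3$, $k>r$ and $\max\{d,t\}\ge\eps s(k-r)$.

\subsection{Counting walks}
Put
$$\xi_j=\frac{\ell_j-j}{\ell_j-j+d}=1-\frac d{(s-1)j},\qquad \zeta_j=\frac{(s-1)(k-j)}{(s-1)(k-j)+t},\qquad\theta=\frac2{2+\eps}.$$
The $\xi_j$ increase from $\xi_r\le1/r$ by steps of at most $1/r$. The $\zeta_j$ decrease to $\zeta_k=0$ by steps of at most $s/t$. As $\ell_j-j\le2s(k-r)$, either all $\xi_j$ or all $\zeta_j$ are at most $\theta$. Comparing consecutive values of $b$, we get
\begin{equation}\label{decay}
\#\{F:y_F(j)=b\}=\binom{\ell_j}{j+b}\binom{n-\ell_j}{k-j-b}\le(\xi_j\zeta_j)^bB_j\le\theta^bB_j\qquad(b\ge0).
\end{equation}

\begin{lem}\label{tail}
Let $T$ be a uniformly random $a$-subset of $[N]$, and let $0<\gamma\le1/2$ and $K\ge0$. Then
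\begin{align*}
\P\big(\exists m:\ s|T\cap[m]|\ge(1-\gamma)m+Ks\big)&\le2e^{-\gamma K}\quad\text{if }sa\le(1-2\gamma)N,\\
\P\big(\exists m:\ s|T\cap[m]|\le(1+\gamma)m-Ks\big)&\le2e^{-\gamma K}\quad\text{if }sa\ge(1+2\gamma)N.
\end{align*}
\end{lem}
\begin{proof}
Both events are monotone, and $a$ is a median of ${\rm Bin}(N,a/N)$. At the cost of a factor $2$, we may therefore choose the points independently with probability $a/N$. We have $(1-2\gamma)(e^\gamma-1)\le\gamma(1-\gamma)$ and $(1+2\gamma)(1-e^{-\gamma})\ge\gamma(1+\gamma)$. Hence $\exp\big(\gamma|T\cap[m]|-\gamma(1-\gamma)m/s\big)$ is a supermartingale in the first case, and $\exp\big(\gamma(1+\gamma)m/s-\gamma|T\cap[m]|\big)$ is one in the second. Apply the maximal inequality.
\end{proof}

For $0<\gamma<1/6$, call $j$ \emph{$\gamma$-regular} if $\xi_j,\zeta_j\le1-6\gamma$. In this case $d\ge4\gamma sj\ge4\gamma\ell_j$ and $t\ge4\gamma(n-\ell_j)$. For $F\in\bb_j$ put
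$$\kappa_j(F)=\frac1s\max_m\big(h_F(m)+2\gamma|m-\ell_j|\big).$$
Lemma~\ref{tail}, applied with $2\gamma$ on both sides of $\ell_j$, gives for $\gamma$-regular $j$
\begin{equation}\label{tame}
\#\{F\in\bb_j:\kappa_j(F)\ge K\}\le4e^{-2\gamma K}B_j.
\end{equation}

\begin{lem}\label{loc}
Every non-empty set $J$ of $\gamma$-regular indices contains an $i$ such that $|\ff\cap\bb_j|\le4e^{-\gamma^2|j-i|}B_j$ for all $j\in J$.
\end{lem}
\begin{proof}
Choose $i\in J$ and $G\in\ff\cap\bb_i$ minimizing $\kappa_i(G)$; if there is no such pair, there is nothing to prove. Let $j\in J$ and $F\in\ff\cap\bb_j$. Apply Lemma~\ref{hit} to at least $s/3$ copies of each of $F$ and $G$. We get $0\le s^2\kappa_j(F)-\frac23\gamma s^2|j-i|$. Now use \eqref{tame}.
\end{proof}

\subsection{From approximate to exact}

\begin{prop}\label{local}
Given $\gamma$ and $\eps$, there is $\eta>0$ with the following property. Let $i$ be $\gamma$-regular, and let $i=k$ or $t\ge s/\eta$. If $|\ff|\ge M$ and $|\ff\setminus\aaa_i|\le\eta M$, then $\ff=\aaa_i$.
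\end{prop}

We first choose a large integer $K=K(\gamma,\eps)$, and then a small $\eta$. Write $\ell=\ell_i$. For an integer $u\in[0,s/6]$, call $Z\in\bb_i$ \emph{$u$-sharp} if every $m\notin[\ell-u,\ell)$ satisfies
\begin{itemize}
\item[(i)] $h_Z(m)\le-\gamma|m-\ell|$;
\item[(ii)] if $|m-\ell|\le Ks/2$, then $h_F(m)+(s-1)h_Z(m)<0$ for all $k$-sets $F\notin\aaa_i$.
\end{itemize}
Note that every $F\notin\aaa_i$ satisfies
\begin{equation}\label{out}
h_F(\ell-m)\le m-s,\qquad h_F(\ell+m)\le(s-1)m-s\qquad(m\ge0).
\end{equation}

\begin{cla}\label{sharp}
At least $c(u+1)B_i/s$ sets are $u$-sharp, where $c=c(\gamma,K)>0$.
\end{cla}
\begin{proof}
Take $Z\in\bb_i$ at random. Its traces on the two sides of $\ell$ are independent.

\emph{The right side.} For $i=k$ both conditions are automatic. Otherwise $t\ge2Ks$, and $Z$ misses $(\ell,\ell+Ks]$ with probability at least $(1-1/s)^{Ks}\ge4^{-K}$. This gives (ii) by \eqref{out}. On this event, Lemma~\ref{tail} applied to $(\ell+Ks,n]$ gives (i) with probability at least $1/2$.

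\emph{The left side.} If $d<2Ks$, put $K'=i$ and note that $i\le K/(2\gamma)$. Otherwise put $K'=K<i$. Let $z_1>z_2>\cdots$ be the elements of $Z\cap[\ell]$. We require $z_1\ge\ell-u$ and $z_a-z_{a+1}\le s/2$ for $a<K'$. Given $z_1,\ldots,z_a$ with $0\le a<K'$, the remaining elements have density at least $(i-a)/\ell\ge1/(K's)$. So they meet the next $g\le s$ positions with probability at least $g/(2K's)$. Hence our requirement holds with probability $\Omega((u+1)/s)$. We condition on it.

For $m>u$ we have $|Z\cap(\ell-m,\ell]|\ge\min\{K',\lceil2(m-u)/s\rceil\}\ge\min\{K',3m/(2s)\}$. If $m\le2K's/3$, then $h_Z(\ell-m)\le-m/2$, which gives (i) and (ii).

Let $m>2K's/3$ and $v=\ell-m$. If $K'=i$, then $h_Z(v)=-v-d$. Both conditions follow from $d\ge\gamma\ell$ and $h_F(v)<(s-1)v$. If $K'=K<i$, then (ii) is void. The point $v_0=z_K-1$ satisfies $v_0\ge\ell-Ks/2$ and $h_Z(v_0)\le-\gamma(\ell-v_0)-Ks/4$. Also $s(i-K)\ge(1+2\gamma)v_0$. So Lemma~\ref{tail}, applied to $[v_0]$ read backwards, gives (i) for all these $m$ with probability at least $1/2$.
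\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Put $X=\ff\setminus\aaa_i$ and $\beta=|\bb_i\setminus\ff|/B_i$. By \eqref{decay}, $B_i\ge(1-\theta)|\aaa_i|\ge(1-\theta)M/2$. Since $|\ff|\ge|\aaa_i|$, we have $\beta B_i\le|X|$, and so $\beta=O(\eta)$. It suffices to prove that $|X|\le\beta B_i/2$, as this forces $X=\emptyset$.

By Claim~\ref{sharp}, $\ff$ contains a $\lfloor s/6\rfloor$-sharp set. Take the least $u$ for which $\ff$ contains a $u$-sharp set $Z$.\smallskip

\emph{Case 1: $u\ge1$.} By minimality, $\beta\ge cu/s$. Hence $\sigma:=\frac{u+1}{\gamma(s-u-1)}=O(\beta)$ is small. For $F\in X$ consider $(u+1)h_F+(s-u-1)h_Z$. At $\ell-m$ with $0\le m\le u$, it is at most $sm-(u+1)s<0$. For $m>u$ it is negative by (i) and \eqref{out}. By Lemma~\ref{hit} and (i), there is therefore $m\ge1$ with $h_F(\ell+m)\ge m/\sigma$.

Write $h_F(\ell+m)=sa-m$. Then $1\le a\le k-i$ and $m\le\sigma sa$. Put $b=-y_F(i)\ge1$ and $g=y_F(i+a)\ge0$. The set $F$ has $a+b+g$ elements in $(\ell,\ell+sa]$, and at least $a+b$ of them lie in $(\ell,\ell+\sigma sa]$. By \eqref{decay} and the union bound,
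$$|X|\le M\sum_{a,b\ge1}\sum_{g\ge0}\theta^g\binom{a+b+g}g\sigma^{a+b}=\frac M{1-\theta}\sum_{a,b\ge1}\Big(\frac\sigma{1-\theta}\Big)^{a+b}=O(\beta^2M).$$
This is at most $\beta B_i/2$ for small $\eta$.\smallskip

\emph{Case 2: $u=0$.} Let $F\in X$. Apply Lemma~\ref{hit} to $F$ and $s-1$ copies of $Z$. We find $m$ with $|m-\ell|>Ks/2$ and $h_F(m)\ge\gamma(s-1)|m-\ell|$. Since $r\le m\le q$, there is an index $j$ with $0\le\ell_j-m<s$. As $K$ is large, $\Delta:=|j-i|\ge K/3$ and $y_F(j)\ge\gamma s\Delta/4$.

Among all $j$ with these two properties, choose one with $\Delta$ largest. Consecutive values of $y_F$ differ by at most $s$, and $y_F(r),y_F(k)\le s$. Thus
\begin{equation}\label{wit}
\gamma s\Delta/4\le y_F(j)\le\gamma s(\Delta+1)/4+s<\gamma(s-1)\Delta.
\end{equation}

Now fix $j$ with $\Delta\ge K/3$. By \eqref{tame}, at least half of the sets $G\in\bb_i$ have $\kappa_i(G)\le\gamma\Delta$, and hence $y_G(j)\le-\gamma\Delta$. So for some $g\ge\gamma\Delta$, the family $\ff$ misses at most a $2\beta$-fraction of the class of type $(0,-g)$. Apply Lemma~\ref{two} with $s-1$ copies of this class. It shows that $\ff$ contains at most a $2s\beta$-fraction of any class of type $(b,b')$ with $b<0$ and $b'<\gamma(s-1)\Delta$. Together with \eqref{wit} and \eqref{decay}, this yields
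$$|X|\le2s\beta\sum_{\Delta\ge K/3}\frac{2\theta^{\gamma s\Delta/4}}{1-\theta}M.$$
For large $K=K(\gamma,\eps)$ this is at most $\beta B_i/2$, uniformly in $s$.
\end{proof}

\section{Proof of Theorem~\ref{sym}}\label{secsym}

We argue along a sequence of counterexamples, passing to subsequences freely. In each case we find a regular $i$ to which Proposition~\ref{local} applies, which is a contradiction. We may assume that $s$ is constant or tends to infinity. Then
$$\Psi_s(\omega)=\frac{s\omega}{s-1}\Big(1+\frac\omega{s-1}\Big)^{-s}$$
converges uniformly on $[0,\infty]$ to a continuous function $\Psi$. This function vanishes at $0$ and $\infty$, increases strictly on $[0,1]$ and decreases strictly on $[1,\infty]$.

A random $a$-subset of $[N]$ meets a given $s$-set in exactly one point with probability
$$\pi(N,a)=\frac{sa}N\prod_{v=1}^{s-1}\Big(1-\frac{a-1}{N-v}\Big).$$
Put $L_j=\pi(\ell_j,j)$ for $j>r$ and $R_j=\pi(n-\ell_j,k-j)$ for $j<k$. Counting $\bb_j\cap\bb_{j+1}$ in two ways gives
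\begin{equation}\label{ratio}B_jR_j=B_{j+1}L_{j+1}.\end{equation}
If $N/s\to\infty$ and $sa/N$ is bounded, each factor of the product is $1-a/N+O(1/N)$. If $a\ge2$ and $sa/N\to\infty$, then $\pi(N,a)\to0$. In $R_j$ each factor is at least $1-1/s$. Therefore, uniformly in $j$,
\begin{equation}\label{approx}
\zeta_j/3\le R_j\le2\zeta_j,\qquad L_j=\Psi(1/\xi_j)+o(1)\ \text{ if }r\to\infty,\qquad R_j=\Psi(\zeta_j)+o(1)\ \text{ if }t/s\to\infty.
\end{equation}

\subsection{Part (a)}
Here $\max\{d,t\}/(s(k-r))\to\infty$. Call $F\in\bb_j$ \emph{$u$-simple at $j$} if $h_F<0$ outside $[\ell_j-u,\ell_j]$.

Suppose that $u+u'\le s-2$. Then $\ff$ cannot contain a set $F$ that is $u$-simple at $j$ together with a set $F'$ that is $u'$-simple at $j'\ne j$. Indeed, take at least $u'+1$ copies of $F$ and at least $u+1$ copies of $F'$, with $s$ copies in all. On $[\ell_j-u,\ell_j]$ we have $h_F\le u$. There we also have $h_{F'}\le u-s$, because $h_{F'}(m)$ is negative and congruent to $\ell_j-m$ modulo $s$. So the sum of the walks is negative on this interval. The same holds on the other interval, and elsewhere both walks are negative. This contradicts Lemma~\ref{hit}.

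Next we estimate how often a random $F\in\bb_j$ is simple. If $h_F(\ell_j+m)\ge0$ for some $m\ge1$, then for some $a\ge1$ the set $F$ has at least $a$ points in $(\ell_j,\ell_j+sa]$. This has probability at most $\sum_{a\ge1}(2e\zeta_j)^a$.

On the left, cut $[\ell_j]$ into blocks of length $g=\lfloor s/2\rfloor$, starting from $\ell_j$. If $h_F(\ell_j-m)\ge0$ for some $m\ge g$, then $F$ misses the first block, or it misses $a$ of the first $2a$ blocks for some $a\ge1$. Since $(1-j/\ell_j)^g\le2\xi_j$, this has probability at most $2\xi_j+\sum_{a\ge1}(8\xi_j)^a$.\smallskip

\emph{Suppose that $r\to\infty$}, and fix $c>0$. If $t\ge d$, then $\zeta_j\to0$ uniformly. By \eqref{ratio} and \eqref{approx}, $B_j=o(B_{j-1})$ whenever $\xi_j\ge c$. If $d>t$, then $\xi_j\to0$ uniformly, and $B_j=o(B_{j+1})$ whenever $\zeta_j\ge c$. Letting $c\to0$ slowly, we see that $J=\{j:\xi_j,\zeta_j<c\}$ satisfies $\sum_{j\notin J}B_j=o(M)$.

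For $j\in J$, all but $o(B_j)$ sets in $\bb_j$ are $(g-1)$-simple. By Lemma~\ref{loc}, all but $o(M)$ members of $\ff$ are therefore $(g-1)$-simple at an index in $J$. This must be the same index $i$ for all of them. Thus $|\ff\setminus\aaa_i|=o(M)$. As $\zeta_i\to0$, we have $i=k$ or $t/s\to\infty$, and Proposition~\ref{local} applies.\smallskip

\emph{Suppose that $r$ is constant.} Then $t/(s(k-r))\to\infty$, so $\zeta_j\to0$ uniformly. If $p=\Omega(s)$, then $f(s,p,r)=O(s)$ and Theorem~\ref{thmfk} applies. So we may assume $p=o(s)$. For $j\ge r+2$ we have $L_j\ge(1-\frac{r+1}s)^s=\Omega(1)$, and hence $\sum_{j\ge r+2}B_j=o(M)$.

Almost all sets in $\bb_r$ are $p$-simple. Almost all sets in $\bb_{r+1}$ miss $[2p+1]$ and are $(s-2-p)$-simple. Again $|\ff\setminus\aaa_i|=o(M)$, now for some $i\in\{r,r+1\}$. Since $\xi_i\le1/2+o(1)$, Proposition~\ref{local} applies.\qed

\subsection{An inequality for product measures}
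Fix $\lambda>1$ and put $\rho=(\lambda^{1/s}-1)/(\lambda-1)$, so that $\Omega(1/s)\le\rho\le1/s$. Let $\E_\rho$ and $\E$ denote expectation over a random $T\subset[sN]$ whose points are chosen independently with probability $\rho$ and $1/s$, respectively. Put $g_j(T)=|T\cap[sj]|-j$. Then $\E g_j=0$ and $\E_\rho\lambda^{g_j}=1$. The next lemma is a variant of the bounded differences method. Its implied constants depend only on $\lambda$.

\begin{lem}\label{cube}
Let $f:2^{[sN]}\to\mathbb Z$ increase by $0$ or $1$ whenever a point is added. Then $\E_\rho\lambda^f\le\lambda^{\E f}$.

Suppose also that moving a point to the left never decreases $f$, that $\E f\le0$, and that $\E_\rho\lambda^f\ge1-\eta$. If $N\sqrt\eta$ is small enough, then $\E|f-g_j|=O(N\sqrt\eta)$ for some integer $j\in[0,N]$.
\end{lem}
\begin{proof}
The function $\varphi(w)=\frac ws\log\lambda-\log(1-\rho+\rho\lambda^w)$ vanishes at $0$ and $1$, and $-\varphi''=\Omega(1/s)$ on $[0,1]$. So $\varphi(w)=\Omega(w(1-w)/s)$.

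Expose the points in any order. Let $f_v$ be the conditional $\E$-expectation of $f$ after $v$ steps. Then $f_{v+1}-f_v=\omega_v(\chi-1/s)$, where $\chi$ is the indicator of the next point and $\omega_v\in[0,1]$ is determined by the past. Hence
\begin{equation}\label{mart}
\lambda^{\E f}-\E_\rho\lambda^f=\sum_v\E_\rho\big[\lambda^{f_v}(1-e^{-\varphi(\omega_v)})\big]\ge0.
\end{equation}

For the second part put $w_x=\E[f(T\cup\{x\})-f(T\setminus\{x\})]$. This is non-increasing in $x$. Let $0<\sigma<1/2$, and suppose that at least $\sigma s/2$ points have $w_x\in[\sigma,1-\sigma]$. Expose them first. For $v<\sigma s/2$, the first $v$ points are all absent with probability at least $1-\sigma/2$ in both measures. On this event $\omega_v\in[\sigma/2,1-\sigma/2]$ and $f_v\ge\E f-1$. So \eqref{mart} gives $\eta=\Omega(\sigma^2)$. Thus, if $\sigma$ is a large multiple of $\sqrt\eta$, there are fewer than $\sigma s/2$ such points.

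Let $[m]=\{x:w_x>1/2\}$ and $\phi(T)=f(T)-|T\cap[m]|$. The Efron--Stein inequality gives
$${\rm Var}\,\phi\le\frac1s\sum_x\min\{w_x,1-w_x\}\le2N\sigma.$$
Let $-j$ be the integer nearest to $\E\phi$. As $\phi$ is integer valued, $\E|\phi+j|\le\E(\phi+j)^2\le2{\rm Var}\,\phi$. By \eqref{mart}, $m/s+\E\phi=\E f=O(\eta)$, so $|m/s-j|=O(N\sigma)$. In particular $0\le j\le N$. Finally, $\E|f-g_j|\le\E|\phi+j|+|m/s-j|$.
\end{proof}

\subsection{Part (b)}
Now $d/s$, $t/s$ and $r$ tend to infinity. By part (a) we may assume $d,t\le C_0s(k-r)$.\smallskip

\emph{Step 1: choosing an index.} Fix $\gamma$ so small that $\theta\le1-12\gamma$, $\Psi(1/(1-12\gamma))>\Psi(\theta)$ and $\Psi(1-12\gamma)>\Psi(1/\theta)$. Suppose that all $\zeta_j\le\theta$. By \eqref{ratio} and \eqref{approx}, the $B_j$ decrease geometrically once $\xi_j\ge1-12\gamma$. The number of steps $\xi_j$ needs to get from there to $1-6\gamma$ tends to infinity. So the sum of $B_j$ over the indices that are not $\gamma$-regular is $o(M)$. If all $\xi_j\le\theta$, the same argument works with $j$ decreasing.

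Apply Lemma~\ref{loc} to the set of all $\gamma$-regular indices. As $|\ff|\ge M$, some $\gamma$-regular index $i$ at bounded distance from the one given by the lemma has $B_i=\Omega(M)$. Then
\begin{equation}\label{conc}
|\ff\cap\bb_j|=O(e^{-\gamma^2|j-i|}M)\quad\text{for all $\gamma$-regular }j.
\end{equation}

Let $\xi_i\to\xi$ and $\zeta_i\to\zeta$; both limits are less than $1$. If $\zeta>0$ then $k-i\to\infty$, and if $\xi>0$ then $i-r\to\infty$. If $\Psi(\zeta)>\Psi(1/\xi)$, then \eqref{ratio} gives $B_{i+v}>M$ for a large constant $v$, which is impossible. The opposite inequality similarly gives $B_{i-v}>M$. So $\Psi(\zeta)=\Psi(1/\xi)$. Moreover,
$$(\ell_i-i)+(s-1)(k-i)\ge(s-1)(k-r)=\Omega(d+t).$$
Hence one of $\xi,\zeta$ is positive, and then both are.

Put $\lambda=1/(\xi\zeta)>1$ and $\rho'=(k-i)/(n-\ell_i)$. Then $(1-\rho'+\rho'\lambda)^s\to\lambda\Psi(\zeta)/\Psi(1/\xi)=\lambda$. Thus $\rho'=(1+o(1))\rho$, with $\rho$ as in Lemma~\ref{cube}.\smallskip

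\emph{Step 2: passing to a window.} Fix a large integer $W$. Put $a=i-W$, $I=(\ell_a,\ell_{i+W}]$ and $\bar I=I\cup\{\ell_a\}$. Let $\ff'$ consist of the $F\in\ff$ with $h_F<0$ outside $\bar I$. If $F\in(\ff\setminus\ff')\cap\bb_j$ and $|j-i|\le W/2$, then $\kappa_j(F)\ge\gamma W$. By \eqref{tame} and \eqref{conc}, eventually $|\ff\setminus\ff'|\le\eta M/2$, where $\eta=Ce^{-\gamma^2W/2}$ and $C$ does not depend on $W$.

Identify $I$ with $[2Ws]$. For $T\subset I$ define
$$f(T)=\max_{F\in\ff'}\ \min_{m\in\bar I}\big(a+|T\cap(\ell_a,m]|-|F\cap[m]|\big).$$
This function has both monotonicity properties required in Lemma~\ref{cube}. Let $T_1,\ldots,T_s$ partition $I$, and let $F_1,\ldots,F_s$ attain the corresponding maxima. Lemma~\ref{hit} gives $m$ with $\sum_v|F_v\cap[m]|\ge m+d$, and necessarily $m\in\bar I$. So $\sum_v f(T_v)\le sa+(m-\ell_a)-(m+d)=0$. Taking a random partition, we get $\E f\le0$.

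For $F\in\ff'$ we have $y_F(a)\ge-f(F\cap I)$. For each fixed integer $b$, there are $(\lambda^{-b}+o(1))B_i$ sets with $y_F(a)=b$. This follows from \eqref{ratio} and the product formula in \eqref{decay}. Since $k-i\to\infty$ and $|I|=o(n-\ell_i)$, the trace on $I$ of a random such set is within total variation distance $o(1)$ of the $\rho$-random subset of $I$.

Large $|b|$ contribute little. There are $O(\theta^KM)$ sets with $b\ge K$, by \eqref{decay}. A member of $\ff'$ with $b\le-K$ lies in some $\bb_j$ with $|j-i|\le W$ and has at least $K$ points in $(\ell_a,\ell_j]$. As $\xi>0$, Markov's inequality bounds the number of such sets by $O(W^2M/K)$.

We may therefore sum over $b$. Put $A=B_i\lambda/(\lambda-1)=(1+o(1))|\aaa_a|\le(1+o(1))M$. Using $y_F(a+j)=y_F(a)+g_j(F\cap I)$, we get for $0\le j\le2W$
$$|\ff'|\le A\,\E_\rho\lambda^f+o(M),\qquad|\ff'\setminus\aaa_{a+j}|\le A\big(\E_\rho\lambda^{\max\{f,g_j\}}-1\big)+o(M).$$

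The first inequality gives $\E_\rho\lambda^f\ge1-\eta$. By Lemma~\ref{cube}, there is $j$ with $\E\max\{f,g_j\}\le\E|f-g_j|=O(W\sqrt\eta)$. The first part of that lemma, applied to $\max\{f,g_j\}$, now yields $|\ff\setminus\aaa_{a+j}|=O(W\sqrt\eta)M$. The index $a+j$ is eventually $\gamma/2$-regular, and $W\sqrt\eta\to0$ as $W\to\infty$. So Proposition~\ref{local} applies for large $W$.\qed

\section{Proof of Theorem~\ref{main}}\label{secmain}

First let $r$ be large, and let $D$ be as in Theorem~\ref{sym}(b). If $t\ge Ds$, that part applies. Otherwise $k-r\le D/\eps$, so $d\ge C_0s(k-r)$ and part (a) applies. It remains to exclude a sequence of counterexamples with $r$ constant and $s,k\to\infty$.

\subsection{Weighted sums of exponential variables}
Let $E_0,E_1,\ldots$ be independent exponential variables of mean $1$, and put $\Gamma_i=E_1+\dots+E_i$. We use the following theorem, which was conjectured by Gaffke.

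\begin{thm}[Vlassis and Thomas \cite{VT}]\label{vt}
Let $X=(X_1,\ldots,X_k)$ consist of independent non-negative variables with common mean $\nu>0$. Put $G(z)=\P\big(\sum_{j=1}^kz_jE_j\le\nu\sum_{j=0}^kE_j\big)$. Then $\P(G(X)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{thm}

The idea of combining this theorem with a deterministic bound on $G$ comes from the recent proofs of Feige's conjecture. Our bound is the next lemma. Its two-coordinate variation is in the spirit of \cite{BDHP,SB}.

Fix $0<x<1$. For $\delta>0$ and a summable sequence $z$ in $[0,1]$, put $|z|=\sum z_j$, $V(z)=\sum z_j(1-z_j)$ and
$$Q_\delta(z)=\P\Big(\sum z_jE_j\le x(|z|-\delta)\Big),\qquad\mu(\delta)=\max_{i>\delta}\P\big(\Gamma_i\le x(i-\delta)\big).$$
The function $\mu$ is positive and strictly decreasing.

\begin{lem}\label{vertex}
We have $Q_\delta(z)\le\mu(\delta)$. Moreover, for every $\beta>0$ there is $\eta>0$ such that $Q_{\delta-\eta}(z)\le\mu(\delta)-\eta$ whenever $V(z)\ge\beta$.
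\end{lem}
\begin{proof}
Let $\delta_h\to\delta$ and $\liminf Q_{\delta_h}(z^h)\ge\sup Q_\delta$, with each $z^h$ arranged in non-increasing order. By Chebyshev's inequality, $|z^h|$ is bounded. So along a subsequence, $z^h\to z$ in $\ell_2$ and $|z^h|\to|z|+c$ for some $c\ge0$. Then $\sum z^h_jE_j\to\sum z_jE_j+c$ in probability, and hence $Q_{\delta+c(1-x)/x}(z)\ge\sup Q_\delta>0$. This forces $c=0$. Thus $z$ maximizes $Q_\delta$, and $z^h\to z$ in $\ell_1$. Both assertions follow once we show that every maximizer $z$ has entries $0$ and $1$ only.

Scaling $z$ up increases $Q_\delta$, so $z_1=1$. Put $S=\sum z_jE_j$ and $T=x(|z|-\delta)>0$. Let $E',E''$ be further independent exponential variables. Denote the densities of $S$, $S+z_jE'$ and $S+z_jE'+z_lE''$ by $f$, $f_j$ and $f_{jl}$. They are log-concave, and $f=f_j+z_jf_j'$ and $f_j=f_{jl}+z_lf'_{jl}$. If $0<z_j<1$, then
$$0=\partial Q_\delta/\partial z_j=xf(T)-f_j(T),\qquad\text{so}\qquad z_jf'_j(T)=(1-x)f(T)>0.$$
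By log-concavity, $f_j(y)<f_j(T)$ for all $y<T$.

Suppose that $0<z_l\le z_j<1$ with $l\ne j$. Then $f_{jl}(T)<f_j(T)$, that is, $f'_{jl}(T)>0$. Replace $(z_j,z_l)$ by $(z_j+v,z_l-v)$. The derivative of $Q_\delta$ in $v$ is $f_l(T)-f_j(T)=(z_j-z_l+2v)f'_{jl}(T)$, with the densities taken at the new point. This is positive for small $v>0$, a contradiction.

It remains to exclude a sequence with $a\ge1$ ones, one entry $w\in(0,1)$, and no other non-zero entry. Write $Q(w)$ for its value, and put $U=T/w$ and $\kappa=1-w$. For $j\ge-1$, let $b_j$ be the density at $T$ of $\Gamma_a+w\Gamma'_{j+1}$, where the two summands are independent. Then
$$b_{-1}=\phi(0),\qquad b_j=\int_0^U\phi(y)\frac{y^j}{j!}\,dy\quad(j\ge0),\qquad\text{where }\phi(y)={\rm const}\cdot(U-y)^{a-1}e^{-\kappa y}.$$
We have $w\,\partial_Tb_j=b_{j-1}-b_j$ and $\partial_wb_j=-(j+1)\partial_Tb_{j+1}$. At a maximizer $Q'=xb_0-b_1=0$, and differentiating again gives $wQ''=x^2(b_{-1}+b_0)-2b_2$. Put $u_j=b_{j-1}/b_j$. Since $u_1=1/x>1$,
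\begin{equation}\label{second}
\frac{wQ''}{x^2b_0}=u_0+1-\frac{2u_1}{u_2}>\frac{2(u_2-u_1)}{u_2}-\frac{u_1-u_0}{u_1}.
\end{equation}
We show that the right hand side is non-negative, which is the desired contradiction.

For a log-concave $\phi$ on $[0,\infty)$, the sequence $\int\phi(y)y^j/j!\,dy$, $j\ge0$, is log-concave \cite{KPB}. So $u_1\le u_2\le u_3$. Integrating the derivative of $(U-y)\phi(y)y^j/j!$ gives
$$Uu_j=a+j+\kappa U-\kappa(j+1)/u_{j+1}\qquad(j\ge0).$$
Consequently,
\begin{align*}
U(u_2-u_1)&=1-\frac{3\kappa}{u_3}+\frac{2\kappa}{u_2}\ge1-\frac\kappa{u_2},\\
U(u_1-u_0)&=1-\frac\kappa{u_2}+\frac{\kappa(u_2-u_1)}{u_1u_2}\le(u_2-u_1)\Big(U+\frac\kappa{u_1u_2}\Big).
\end{align*}
So it suffices to check that $u_2/u_1+\kappa/(Uu_1^2)\le2$.

Let $Y$ have density proportional to $\phi$. As $\phi$ is non-increasing, $Y$ is a mixture of uniform variables on intervals $[0,v]$ with $v\le U$. Hence $1/u_1=\E Y\le U/2$ and $u_2/u_1=2(\E Y)^2/\E Y^2\le3/2$. Together with $\kappa/u_1<1$, this proves the inequality.
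\end{proof}

\subsection{The case of large $s$ and $k$}
Let $d/s\to\delta$ and $sk/n\to x$. Then $x\le1/(1+\eps)$, and $x>0$ by Theorem~\ref{sym}(a). Suppose first that $\delta>0$. We show that any sequence of families with $|\ff|\ge M$ has a subsequence with $\ff=\aaa_i$ for a fixed $i>\delta$.

For fixed $i>\delta$, Poisson approximation gives $|\aaa_i|/\binom nk\to\P(\Gamma_i\le x(i-\delta))$. So $|\ff|\ge(\mu(\delta)-o(1))\binom nk$. We now pass to weights on the points, as was done for the EMC in \cite{AFHRRS}.

Fix $W$, and let $\ff'$ consist of the $F\in\ff$ with $h_F(m)<0$ for all $m>Ws$. By Lemma~\ref{tail}, $|\ff\setminus\ff'|\le2e^{-\Omega(W)}\binom nk$. On $[0,Ws]$ the walks of $\ff'$ are $O(Ws)$ in absolute value.

Fix $\eta>0$, and suppose that some distribution on $\ff'$ has $\E h_F(m)\le-\eta s$ for all $m\le Ws$. Sample $s$ sets from it independently. Take a grid in $[0,Ws]$ that contains $Ws$ and has $O(W/\eta)$ points with spacing at most $\eta s/3$. By Chebyshev's inequality, with high probability the average of the $s$ walks is at most $-2\eta s/3$ on the grid. The walks descend by unit steps, so the average is negative everywhere. This contradicts Lemma~\ref{hit}.

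By the minimax theorem, there is therefore a probability vector $(\alpha_m)_{m\le Ws}$ with $\sum\alpha_mh_F(m)\ge-o(s)$ for all $F\in\ff'$. Put $w(v)=\sum_{m\ge v}\alpha_m\in[0,1]$ and $\sigma=\frac1s\sum_{v\in[n]}w(v)$. The last inequality becomes
\begin{equation}\label{cover}
\sum_{v\in F}w(v)\ge\sigma+\delta-o(1)\qquad(F\in\ff').
\end{equation}

Now let $W\to\infty$ slowly. Let $X_1,\ldots,X_k$ be the values of $w$ at $k$ independent uniform points of $[n]$. On $[Ws]$, this sample and a random $k$-set are within total variation distance $o(1)$. So the event $\mathcal E=\{|X|\ge\sigma+\delta-o(1)\}$ has probability at least $\mu(\delta)-o(1)$. The mean and variance of $|X|$ are at most $(x+o(1))\sigma$, so $\sigma$ is bounded.

\begin{cla}\label{round} We have $\sum_vw(v)(1-w(v))=o(s)$.\end{cla}
\begin{proof}
Suppose that the sum is $(\beta+o(1))s$ with $\beta>0$. Take a small constant $\eta>0$, and apply Theorem~\ref{vt} to $X'_j=X_j-\eta X_j(1-X_j)$. Here $k\nu=x(\sigma-\eta\beta)+o(1)$. By the law of large numbers, uniformly in $z$,
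$$G(z)\le\P\Big(\sum z_jE_j\le x(\sigma-\eta\beta)+o(1)\Big)+o(1).$$
On $\mathcal E$ we have $\sigma\le|X'|+\eta V(X)-\delta+o(1)$. If $V(X)\le\beta/2$, it follows that $G(X')\le\mu(\delta+\eta\beta/3)+o(1)$. If $V(X)>\beta/2$, we use $X'_j\ge(1-\eta)X_j$ and $\sigma=O(1)$ to get $G(X')\le Q_{\delta-O(\eta)}(X)+o(1)$.

By Lemma~\ref{vertex}, for small $\eta$ there is $c>0$ such that eventually $G(X')\le\mu(\delta)-c$ on all of $\mathcal E$. Then $\P(\mathcal E)\le\mu(\delta)-c$, a contradiction.
\end{proof}

Let $[m]=\{v:w(v)>1/2\}$ and $m/s\to\sigma_0$. By Claim~\ref{round}, $w$ is within $o(s)$ of the indicator of $[m]$ in $\ell_1$. So $\sigma\to\sigma_0$. By \eqref{cover} and Markov's inequality, all but $o(M)$ members of $\ff$ have at least $i:=\lceil\sigma_0+\delta\rceil$ points in $[m]$. This forces $\sigma_0>0$, so $i>\delta\ge r-1$. As $m\le\ell_i+o(s)$, we get $|\ff\setminus\aaa_i|=o(M)$. Finally, $\xi_i\to1-\delta/i$, $\zeta_i\le\theta$ and $t/s\to\infty$. Proposition~\ref{local} gives $\ff=\aaa_i$.\smallskip

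Before treating $\delta=0$, we note that for $\delta=1/20$ the index just found is $i=1$. Indeed, $\P(\Gamma_i>i)$ increases with $i$, because $e^{-y}y^i$ is largest at $y=i$. The tail of $\Gamma_i$ is log-concave, so for $i\ge2$
$$\P\big(\Gamma_i>x(i-\delta)\big)\ge\P(\Gamma_i>i)^x\ge(3e^{-2})^x>e^{-0.95x}=\P\big(\Gamma_1>x(1-\delta)\big).$$

Now let $\delta=0$, so that $r=1$, and put $j=\lfloor s/20\rfloor$. The members of $\ff$ that miss $[j]$ form a $U(s,q-j)$ family. Otherwise we could shift repeated points of $s$ of them into $[j]$ and cover more than $q$ points. The parameters $(n-j,k,s,q-j)$ have the same $t$ and $r$, and they have $\delta=1/20$. So along a subsequence $m(n-j,k,s,q-j)=\binom{n-j}k-\binom{n-p}k$. Adding all sets that meet $[j]$, we get $|\ff|\le\binom nk-\binom{n-p}k=|\aaa_1|$. This completes the proof.\qed

\section{Final remarks}

We have not proved Conjecture~\ref{conj} in full, and our arguments give no explicit constants. They do not cover the critical window in which both $d$ and $t$ are $o(s(k-r))$. There $\lambda\to1$, and many candidates have almost the same size. When $r$ and $\min\{s,k\}$ are both bounded, we only obtain the range of Theorem~\ref{sym}(a). We suggest the following intermediate goal.

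\begin{prb}
Show that there is an absolute constant $D$ such that Conjecture~\ref{conj} holds whenever $q\le\min\{n,sk\}-Ds$.
\end{prb}

\end{document}
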